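\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Monotone Quadrature of Arbitrary Order]
{Monotone Convolution Quadrature of Arbitrary Order and Optimal Error
Estimates for Nonlocal Bellman Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monotone difference schemes for the Laplacian are at most second-order
accurate. We show that there is no order barrier for the fractional
Laplacian, in any dimension and for any order $\al\in(0,2)$. A convolution
quadrature with positive weights is constructed which is exact at all
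frequencies up to a constant multiple of $\sqrt{2-\al}/h$, and this range is
optimal. Monotone schemes of every order are then obtained for all even
measurable kernels comparable to $|z|^{-d-\al}$, also in the presence of drift
and diffusion. For degenerate Bellman equations with translation invariant
jump operators and Lipschitz data, the schemes converge at the rate $O(h)$,
which no method using nodal data can improve. The same rate holds for
variable kernels if $\al<1$. For $\al>1$, smoother data and one
nondegenerate control give the rate $O(h^\al)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns monotone approximations of nonlocal elliptic operators on
$\R^d$, $d\ge1$. Fix $\al\in(0,2)$, $0<\lambda\le\Lambda$,
$\bar a,\bar b\ge0$ and a finite set $\cE\subset\Z^d\setminus\{0\}$, and write
$Dv(x,z)=v(x+z)-2v(x)+v(x-z)$. We denote by $\cL$ the class of operators
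\begin{equation}\label{eqn:L}
 Lv(x)=-\sum_{\ell\in\cE}a_\ell(\ell\cdot\nabla)^2v(x)-b\cdot\nabla v(x)
 -\frac12\int_{\R^d}Dv(x,z)k(z)\,dz,
\end{equation}
where $0\le a_\ell\le\bar a$, $|b|\le\bar b$, and the kernel $k$ is even and
measurable with
\begin{equation*}
 \lambda|z|^{-d-\al}\le k(z)\le\Lambda|z|^{-d-\al}.
\end{equation*}
We call $\bar a=\bar b=0$ the pure jump case. It is the ellipticity class of
\cite{CS}, and its basic example is $(-\Delta)^{\al/2}$. A \emph{monotone
scheme} with mesh size $h\in(0,1]$ is an operator
\begin{equation}\label{eqn:Lh}
 L_hv(x)=\sum_{j\in\Z^d\setminus\{0\}}w_j\,(v(x)-v(x+hj)),\qquad
 w_j\ge0,\quad \sum_jw_j<\infty .
\end{equation}
Our main application is the Bellman equation
\begin{equation}\label{eqn:bellman}
 \sup_{\theta\in\Theta}\{L_\theta u+q_\theta u-f_\theta\}=0\quad\mbox{in }\R^d,
\end{equation}
which governs the optimal control of jump processes. Each $L_\theta$ is an
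operator in $\cL$ multiplied by a factor in $[0,1]$. The factor may vanish, so
the equation is degenerate and includes obstacle problems.

The sign condition in \eqref{eqn:Lh} provides a discrete maximum principle,
and through it convergence to the viscosity solution \cite{BS}. For
differential operators it severely restricts accuracy: the order is at most
one for advection \cite{Godunov} and at most two for diffusion, see e.g.
\cite{Oberman}. Two questions arise for nonlocal operators. Is the order of a
monotone scheme again bounded? And what is the best rate at which a monotone
scheme can approximate \eqref{eqn:bellman} when the solution is only
Lipschitz?

On the first question, Huang and Oberman \cite{HO1} constructed a monotone
scheme of order $3-\al$ for the fractional Laplacian in one dimension. Powers
of the discrete Laplacian \cite{CRSTV} are monotone and of second order in any
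dimension \cite{DEJ,HZD}. Quadratures based on Lagrange interpolation were
studied in \cite{DEJ}, but at high degree the sign of their weights is not
guaranteed. The closest result is the observation in \cite{HO2} that the
spectral weights are nonnegative when $d=1$ and $\al\le1$. This fails for
$1<\al<2$. We know of no earlier monotone scheme of arbitrary order for
$d\ge2$, for $\al>1$, or for rough kernels.

On the second question, the main tool is the regularization method of Krylov
\cite{Krylov1}, see also \cite{BJ}. For local degenerate equations it leads to
the rate $h^{1/2}$ \cite{Krylov2}. It was extended to nonlocal equations in
\cite{JKL,BJK}. The most precise results known to us are those of Chowdhury
and Jakobsen \cite{CJ}, for translation invariant jump operators. For
Lipschitz data they obtained the rate $h^{(4-\al)/(4+\al)}$ for
diffusion-corrected quadrature and $h^{1/2}$ for powers of the discrete
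Laplacian. For $\al>1$, smoother data and a nondegenerate control, these
exponents are multiplied by $\al$. Their class of L\'evy measures is wider
than ours, and both classes contain the multiples of $(-\Delta)^{\al/2}$. For
smooth solutions of fully nonlinear equations, a second-order estimate was
proved in \cite{CJL}.

Our approach has parallels with the analysis of the Rayleigh--Stokes problem by
Bazhlekova, Jin, Lazarov and Zhou \cite{BJLZ}, where a nonlocal operator in
time is treated entirely through its symbol. They obtain positivity by
collapsing a contour onto the branch cut. They discretize by Lubich's
convolution quadrature \cite{Lubich}, which inserts the generating function of
a difference formula into the symbol, and they add a correction to restore the
order. Section \ref{sec:frac} uses a quadrature of this type in space. The new point is that the generating
function needs to be corrected only at low frequencies. The correction has
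weights of both signs, but they are spread over many mesh cells, and there
they are dominated by the positive tail of the kernel. In probabilistic terms
this is related to the classical fact that different characteristic functions
may agree near the origin \cite[Chapter XV]{Feller}.

We answer both questions. First, Theorems \ref{thm:frac} and
\ref{thm:general} provide monotone schemes whose symbol \emph{equals} that of
$L$ for $|\xi|\le1/H$. In the pure jump case $H$ is a constant multiple of
$h$, and one and the same scheme satisfies
\begin{equation*}
 \|Lu-L_hu\|\le ch^{p-\al}\|\nabla^pu\|\quad\mbox{for every integer }p\ge2 .
\end{equation*}
With drift or diffusion $H$ is a smaller power of $h$, and the order is still
infinite. Second, by Theorem \ref{thm:nonsmooth}, the discrete solution $U_h$
of \eqref{eqn:bellman} with translation invariant jump operators and $C^\g$
data satisfies
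\begin{equation*}
 \|u-U_h\|\le ch^\g,\qquad 0<\g\le1 .
\end{equation*}
The kernels may depend on $x$ when $\al<\g$. With a nondegenerate control and
smoother data, Theorem \ref{thm:nondeg} gives $ch^\al$ for $\al>1$. Thus for
the fractional Laplacian the exponents $1/2$ and $\al/2$ of \cite{CJ} are
doubled. Third, both the size of $H$ and the rate $h^\g$ are optimal, by
Theorems \ref{thm:band} and \ref{thm:rate}.

Section \ref{sec:frac} treats the fractional Laplacian, and Section
\ref{sec:general} the class $\cL$. The error estimates for
\eqref{eqn:bellman} are derived in Section \ref{sec:bellman}, and the lower
bounds in Section \ref{sec:sharp}. We write $\|\cdot\|$ for the supremum norm
on $\R^d$ and $[\cdot]_\g$ for the H\"older seminorm. The letter $c$ stands for
positive constants that do not depend on $h$, $j$, $x$ or $\theta$.

\section{Convolution quadrature for the fractional Laplacian}\label{sec:frac}

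We first show that exactness at low frequencies implies consistency of every
order. Then we construct a quadrature with this property and positive weights.

\subsection{Preliminaries}
Let $\widehat v(\xi)=\int v(x)e^{-\ii x\cdot\xi}dx$ and
$v_H(x)=H^{-d}v(x/H)$. Fix a smooth radial function $\chi$ with
$0\le\chi\le1$, $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. Define
the Schwartz function $\phi$ by $\widehat\phi=\chi$. It has integral one, and
all its moments of positive order vanish.

For any $H>0$, both \eqref{eqn:L} and \eqref{eqn:Lh} can be written in the
L\'evy form
\begin{equation}\label{eqn:levy}
 -\operatorname{tr}(A\nabla^2v)-\beta\cdot\nabla v
 -\int\big(v(x+z)-v(x)-1_{|z|\le H}\,z\cdot\nabla v(x)\big)\,\nu(dz),
\end{equation}
with a matrix $A\ge0$ and a measure $\nu\ge0$. The symbol $\psi$ of $L$ is
defined by $Le^{\ii x\cdot\xi}=\psi(\xi)e^{\ii x\cdot\xi}$. The symbol of $L_h$
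is the generating function
$\psi_h(\xi)=\sum_jw_j(1-e^{\ii hj\cdot\xi})$. We call $L_h$
\emph{$H$-exact} for $L$ if
\begin{equation*}
 \psi_h(\xi)=\psi(\xi)\qquad\mbox{for }|\xi|\le1/H .
\end{equation*}

\begin{lemma}\label{lem:exact}
Let the monotone scheme $L_h$ be $H$-exact for $L$, and let
$m=\sup_{|\xi|\le1/H}|\psi(\xi)|$.
\begin{itemize}
\item[(a)] If $\rho$ is a Schwartz function and $\widehat\rho$ is supported in
$\{|\xi|\le1\}$, then $L_h(\rho_H*v)=L(\rho_H*v)$ for every bounded measurable
$v$.
\item[(b)] If $p\ge2$ is an integer and $u\in C^p_b(\R^d)$, then
$\|Lu-L_hu\|\le c\,mH^p\|\nabla^pu\|$, where $c$ depends only on $d$ and $p$.
\end{itemize}
\end{lemma}
\begin{proof}
Fourier inversion gives $L_h\rho_H=L\rho_H$. Both operators commute with
convolution by Fubini's theorem, and (a) follows.

For (b), write $L$ in the form \eqref{eqn:levy}. The mean of
$1-\cos(z\cdot\xi)$ over $|\xi|\le1/H$ is at least
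$c^{-1}\min(1,|z|^2/H^2)$. Averaging $\Re\psi$ over this ball, we get
\begin{equation*}
 H^{-2}\operatorname{tr}A+\int\min(1,|z|^2/H^2)\,\nu(dz)\le cm .
\end{equation*}
On the same ball
$|\sin(z\cdot\xi)-1_{|z|\le H}\,z\cdot\xi|\le\min(1,|z|^2/H^2)$, so the bound
on $\Im\psi$ yields $|\beta|/H\le cm$. By Taylor's formula,
\begin{equation*}
 \|Lv\|\le cm\,(\|v\|+H\|\nabla v\|+H^2\|\nabla^2v\|).
\end{equation*}
The same estimate holds for $L_h$, whose symbol is the same on the ball. Take
$v=u-\phi_{2H}*u$. The moment conditions on $\phi$ give
$\|\nabla^iv\|\le cH^{p-i}\|\nabla^pu\|$ for $i=0,1,2$, and part (a) gives
$(L-L_h)u=(L-L_h)v$. This proves (b).
\end{proof}

\subsection{The quadrature and its weights}
Let $s=\al/2$. The standard discrete Laplacian has the generating function
$\delta_0(\xi)=\sum_{i=1}^d4\sin^2(\xi_i/2)$. For $R\ge1$ we set
\begin{equation*}
 \delta(\xi)=\delta_0(\xi)+\chi(R\xi)\,\big(|\xi|^2-\delta_0(\xi)\big),
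 \qquad \xi\in[-\pi,\pi]^d,
\end{equation*}
and extend $\delta$ periodically. On this cube
$4\pi^{-2}|\xi|^2\le\delta_0\le\delta\le|\xi|^2$. The convolution quadrature
for $(-\Delta)^s$ generated by $\delta$ is the operator $L_h$ with the symbol
\begin{equation}\label{eqn:cq}
 \psi_h(\xi)=\big(\delta(h\xi)/h^2\big)^s .
\end{equation}
We begin with a lower bound for the weights generated by $\delta_0$. Their
positivity is known \cite{CRSTV,DEJ}, but we need the dependence on $s$. In
this subsection all constants depend only on $d$ and the order of
differentiation.

\begin{lemma}\label{lem:base}
We have $\delta_0(\xi)^s=\sum_{j\ne0}\omega_j(1-\cos j\cdot\xi)$, with even
summable weights satisfying $\omega_j\ge c^{-1}s(1-s)|j|^{-d-2s}$.
\end{lemma}
\begin{proof}
Cauchy's formula, with the contour collapsed onto the negative real axis,
gives for $z\ge0$
\begin{equation*}
 z^s=\frac{\sin\pi s}{\pi}\int_0^\infty\Big(1-\frac t{t+z}\Big)t^{s-1}dt
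 =\frac s{\Gamma(1-s)}\int_0^\infty(1-e^{-\tau z})\,\tau^{-1-s}d\tau .
\end{equation*}
Expanding the exponential shows that
$e^{-\tau\delta_0(\xi)}=\sum_jp_\tau(j)\cos j\cdot\xi$, where $p_\tau$ is even
and nonnegative with sum one. Hence the expansion in the lemma holds with
\begin{equation*}
 \omega_j=\frac s{\Gamma(1-s)}\int_0^\infty p_\tau(j)\,\tau^{-1-s}d\tau ,
\end{equation*}
and integration over $\xi$ shows that $\sum_j\omega_j<\infty$. For $\tau\ge1$,
\begin{equation*}
 p_\tau(j)\ge\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}
 \Big(1-\frac{|j|^2|\xi|^2}2\Big)e^{-\tau\delta_0(\xi)}d\xi
 \ge c^{-1}\tau^{-d/2}-c|j|^2\tau^{-d/2-1}.
\end{equation*}
Thus there is $c_1\ge1$ such that $p_\tau(j)\ge c^{-1}\tau^{-d/2}$ for
$\tau\ge c_1|j|^2$. We integrate over $c_1|j|^2\le\tau\le2c_1|j|^2$ and use
$1/\Gamma(1-s)=(1-s)/\Gamma(2-s)\ge1-s$.
\end{proof}

\begin{theorem}\label{thm:frac}
There is a constant $c_d$, depending only on $d$, such that for every
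$\al\in(0,2)$ and $R=c_d(2-\al)^{-1/2}$ the quadrature \eqref{eqn:cq} is
monotone and $Rh$-exact for $(-\Delta)^{\al/2}$. For every integer $p\ge2$,
\begin{equation*}
 \|(-\Delta)^{\al/2}u-L_hu\|\le c\,(Rh)^{p-\al}\|\nabla^pu\|,
\end{equation*}
where $c$ depends only on $d$ and $p$.
\end{theorem}
\begin{proof}
Exactness holds because $\delta(\xi)=|\xi|^2$ for $|\xi|\le1/R$. In view of
Lemma \ref{lem:exact}, only monotonicity remains to be shown. Let
\begin{equation*}
 G=\delta^s-\delta_0^s
 =s(\delta-\delta_0)\int_0^1\big(\delta_0+t(\delta-\delta_0)\big)^{s-1}dt .
\end{equation*}
Within the cube, $G$ is supported in $|\xi|\le2/R\le2$. On this ball, for
every multi-index $\mu$ and uniformly in $R$,
\begin{equation*}
 |\partial^\mu(\delta-\delta_0)|\le c|\xi|^{4-|\mu|},\qquad
 |\partial^\mu\delta_0|\le c|\xi|^{2-|\mu|}.
\end{equation*}
Since $\delta_0+t(\delta-\delta_0)$ is comparable to $|\xi|^2$, it follows
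that $|\partial^\mu G|\le cs|\xi|^{2s+2-|\mu|}$.

Split $G$ into the pieces $G(\xi)(\chi(\xi/r)-\chi(2\xi/r))$, where
$r=2^{1-i}/R$ and $i\ge0$. Each piece is supported where $r/2\le|\xi|\le2r$.
Estimating directly, or after $d+2$ integrations by parts, we bound its $j$th
Fourier coefficient, $j\neq0$, by
\begin{equation*}
 cs\,r^{d+2s+2}\min\big(1,(r|j|)^{-d-2}\big)\le cs\,r^2|j|^{-d-2s}.
\end{equation*}
Summation over $r$ shows that the Fourier coefficients of $G$ satisfy
$|G_j|\le csR^{-2}|j|^{-d-2s}$. As $G$ is even and $G(0)=0$,
\begin{equation*}
 \delta(\xi)^s=\sum_{j\ne0}(\omega_j-G_j)(1-\cos j\cdot\xi).
\end{equation*}
By Lemma \ref{lem:base}, $|G_j|\le\omega_j/2$ as soon as $R^2\ge c/(1-s)$.
Then the weights $w_j=h^{-\al}(\omega_j-G_j)$ are positive and summable.
\end{proof}

\section{Monotone schemes for general kernels}\label{sec:general}

A general operator in $\cL$ is not a function of the Laplacian, and its symbol
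need not be smooth. We therefore start from a simple quadrature and correct
its generating function directly.

\subsection{A low-order scheme}
Let $Q_j=hj+[-h/2,h/2)^d$ and $k_j=\int_{Q_j}k(z)\,dz$. For $j\ne0$,
\begin{equation}\label{eqn:kj}
 c^{-1}\lambda h^{-\al}|j|^{-d-\al}\le k_j\le c\Lambda h^{-\al}|j|^{-d-\al}.
\end{equation}
With the unit vectors $e_i$ and $b_i^\pm=\max(\pm b_i,0)$, define
\begin{equation*}
\begin{aligned}
 L_h^0v(x)={}&-h^{-2}\sum_{\ell\in\cE}a_\ell Dv(x,h\ell)
 +h^{-1}\sum_{i=1}^d\sum_\pm b_i^\pm\,(v(x)-v(x\pm he_i))\\
 &+\sum_{j\ne0}k_j\,(v(x)-v(x+hj)).
\end{aligned}
\end{equation*}
This scheme is monotone, with weights $w_j^0\ge k_j$. Denote its symbol by
$\psi_h^0$. The next lemma compares its error on $\phi_H$ with the tail of the
kernel.

\begin{lemma}\label{lem:defect}
Let $H\ge h$, $\kappa=1-\al/2$ and $g=(L-L_h^0)\phi_H$. Then
\begin{equation*}
 |g(x)|\le c\big(\Lambda(h/H)^\kappa+\bar bhH^{\al-2}+\bar ah^2H^{\al-4}\big)
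 (H+|x|)^{-d-\al},
\end{equation*}
where $c$ depends only on $d$, $\al$ and $\cE$. The estimate also holds for
even kernels of variable sign with $|k(z)|\le\Lambda|z|^{-d-\al}$.
\end{lemma}
\begin{proof}
Let $v=\phi_H$ and $W(x)=H^{-d}(1+|x|/H)^{-d-2}$. Then
$W(x)\le H^\al(H+|x|)^{-d-\al}$, and
\begin{equation*}
 |\nabla^iv(x+y)|\le cH^{-i}W(x)\qquad\mbox{for }i\le4,\ |y|\le cH .
\end{equation*}
By Taylor's formula, the drift and diffusion terms contribute at most
$c(\bar bhH^{-2}+\bar ah^2H^{-4})W(x)$, as required.

Write $[z]=hj$ for $z\in Q_j$. The jump term contributes
\begin{equation*}
 \frac12\int\big(Dv(x,[z])-Dv(x,z)\big)\,k(z)\,dz .
\end{equation*}
Since $[z]$ is a grid point nearest to $z$, we have $|z-[z]|\le|z|$ and
$|z-[z]|\le ch^\kappa|z|^{1-\kappa}$. Moreover,
$\nabla_zDv(x,z)=\nabla v(x+z)-\nabla v(x-z)$. Hence the integral over
$|z|\le H$ is at most
\begin{equation*}
 c\Lambda H^{-2}W(x)\,h^\kappa\int_{|z|\le H}|z|^{2-\kappa-d-\al}dz
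 \le c\Lambda(h/H)^\kappa H^{-\al}W(x),
\end{equation*}
because $2-\kappa-\al=\kappa>0$. The integral over $|z|>H$ is at most
\begin{equation*}
 c\Lambda\frac hH\int_{|z|>H}W(x+z)\,|z|^{-d-\al}dz .
\end{equation*}
In the last integral, the region $|z|\ge|x|/2$ contributes at most
$c(H+|x|)^{-d-\al}$, since $\int W\le c$. In the remaining region
$W(x+z)\le cW(x)$, so it contributes at most $cH^{-\al}W(x)$. Adding these
bounds and using $h/H\le(h/H)^\kappa$ completes the proof.
\end{proof}

\subsection{The corrected scheme}
With a constant $c_0\ge1$ to be chosen, set
\begin{equation}\label{eqn:H}
 H=H(h)=c_0\big(h+(\bar bh)^{1/(2-\al)}+(\bar ah^2)^{1/(4-\al)}\big),
\end{equation}
and with $g$ from Lemma \ref{lem:defect} define
\begin{equation}\label{eqn:w}
 w_j=w_j^0-h^dg(-hj),\qquad j\ne0 .
\end{equation}

\begin{theorem}\label{thm:general}
There is $c_0=c_0(d,\al,\lambda,\Lambda,\cE)$ such that, for every $L\in\cL$,
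the weights \eqref{eqn:w} define a monotone scheme $L_h$ which is $H$-exact
for $L$. For every integer $p\ge2$,
\begin{equation}\label{eqn:cons}
 \|Lu-L_hu\|\le c\,(H^{p-\al}+\bar bH^{p-1}+\bar aH^{p-2})\,\|\nabla^pu\| .
\end{equation}
In the pure jump case $H=c_0h$, the weights are even, and
\begin{equation}\label{eqn:twosided}
 c^{-1}h^{-\al}|j|^{-d-\al}\le w_j\le ch^{-\al}|j|^{-d-\al}.
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{eqn:H}, the first bracket in Lemma \ref{lem:defect} is at most
$\Lambda c_0^{-\kappa}+c_0^{\al-2}+c_0^{\al-4}$. By \eqref{eqn:kj}, we can
therefore fix $c_0$ so large that
\begin{equation*}
 h^d|g(-hj)|\le k_j/2\qquad\mbox{for all }j\ne0 .
\end{equation*}
Then $w_j\ge k_j/2>0$, and the weights are summable. In the pure jump case $g$
is even and $w_j^0=k_j$, which gives \eqref{eqn:twosided}.

Next we compute the symbol. The function $g$ is continuous and decays like
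$|x|^{-d-\al}$. Its Fourier transform $(\psi-\psi_h^0)(\xi)\chi(H\xi)$ is
continuous and supported in $|\xi|\le2/H<\pi/h$. Poisson's summation formula
yields
\begin{equation*}
 h^d\sum_{j\in\Z^d}g(-hj)\,e^{\ii hj\cdot\xi}
 =(\psi-\psi_h^0)(\xi)\,\chi(H\xi),\qquad \xi\in[-\pi/h,\pi/h]^d .
\end{equation*}
At $\xi=0$ this gives $\sum_jg(-hj)=0$. Consequently, on the same cube,
\begin{equation*}
 \psi_h(\xi)=\psi_h^0(\xi)+h^d\sum_jg(-hj)(e^{\ii hj\cdot\xi}-1)
 =\chi(H\xi)\psi(\xi)+(1-\chi(H\xi))\psi_h^0(\xi).
\end{equation*}
Thus $L_h$ is $H$-exact. Finally,
$|\psi(\xi)|\le c(|\xi|^\al+\bar b|\xi|+\bar a|\xi|^2)$, and
\eqref{eqn:cons} follows from Lemma \ref{lem:exact}.
\end{proof}

\begin{remark}\label{rem:H}
The length $H(h)$ is comparable to $h$ if $\bar a=0$ and either $\bar b=0$ or
$\al\ge1$. It is comparable to $h^{1/(2-\al)}$ if $\bar a=0$, $\bar b>0$ and
$\al<1$, and to $h^{2/(4-\al)}$ if $\bar a>0$. Since $p$ is arbitrary, the
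scheme has infinite order in all cases. Hence the order barriers for advection
and diffusion disappear when any positive multiple of $(-\Delta)^{\al/2}$ is
added to the operator.
\end{remark}

\begin{remark}\label{rem:linear}
In the pure jump case the weights \eqref{eqn:w} depend linearly on $k$. By
Lemma \ref{lem:defect}, every even kernel with $|k(z)|\le B|z|^{-d-\al}$ gives
$|w_j|\le cBh^{-\al}|j|^{-d-\al}$.
\end{remark}

\section{Error estimates for Bellman equations}\label{sec:bellman}

We now apply the scheme of Theorem \ref{thm:general} to \eqref{eqn:bellman},
first for smooth solutions and then for nonsmooth data.

\subsection{The discrete equation}
The operators may depend on the point. For each $\theta$ and $x$, let
$L_\theta^x=\sigma L$ with $\sigma=\sigma_\theta(x)\in[0,1]$ and
$L=L(\theta,x)\in\cL$, and put $L_{\theta,h}^x=\sigma L_h$. We assume
\begin{equation*}
 q_\theta\ge q_0>0,\qquad \|q_\theta\|+\|f_\theta\|\le M,
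\end{equation*}
and define
\begin{equation*}
 F_h[v](x)=\sup_{\theta\in\Theta}
 \{L_{\theta,h}^xv(x)+q_\theta(x)v(x)-f_\theta(x)\}.
\end{equation*}
The numerical method is to solve $F_h[U_h]=0$ on $h\Z^d$. For the analysis we
impose this equation at every $x\in\R^d$. Different translates of the grid are
not coupled, so the values on $h\Z^d$ are unchanged.

\begin{lemma}\label{lem:comp}
The equation $F_h[U_h]=0$ has a unique bounded solution, and
$\|U_h\|\le M/q_0$. For every bounded function $v$,
\begin{equation*}
 v-U_h\le q_0^{-1}\sup F_h[v]^+,\qquad U_h-v\le q_0^{-1}\sup F_h[v]^- .
\end{equation*}
\end{lemma}
\begin{proof}
Choose $\tau>0$ with $\tau(M+\sum_jw_j)\le1$ for all the schemes involved, and
let $Tv=v-\tau F_h[v]$. Then $Tv(x)$ is an infimum of affine functions of $v$
whose coefficients are nonnegative and sum to at most $1-\tau q_0$. Therefore
\begin{equation*}
 \sup(Tv-T\tilde v)\le(1-\tau q_0)\sup(v-\tilde v)^+ .
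\end{equation*}
So $T$ is a contraction, with a unique fixed point $U_h$. The two inequalities
follow from $v-U_h=Tv-TU_h+\tau F_h[v]$. The choice $v=0$ gives the bound on
$\|U_h\|$.
\end{proof}

The proof is unchanged for Isaacs equations, in which the supremum is replaced
by an inf-sup over two parameters.

\begin{theorem}\label{thm:smooth}
Let $p\ge2$ be an integer, and let $u\in C_b^p(\R^d)$ solve
\eqref{eqn:bellman} or the corresponding Isaacs equation. Then $\|u-U_h\|$ is
bounded by a constant times the right-hand side of \eqref{eqn:cons}. In the
pure jump case, $\|u-U_h\|\le ch^{p-\al}\|\nabla^pu\|$.
\end{theorem}
\begin{proof}
We have $|F_h[u](x)|\le\sup_\theta|(L_{\theta,h}^x-L_\theta^x)u(x)|$. Apply
\eqref{eqn:cons} and Lemma \ref{lem:comp}.
\end{proof}

\subsection{Error estimate for nonsmooth data}
Let $0<\g\le1$ and $[q_\theta]_\g+[f_\theta]_\g\le M$. We consider two cases.
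\begin{itemize}
\item[(i)] The operators $L_\theta^x$ do not depend on $x$.
\item[(ii)] We are in the pure jump case, $\al<\g$, and the kernels
$K_\theta(x,z)$ of $L_\theta^x$, including the factor $\sigma_\theta(x)$,
satisfy
\begin{equation*}
 |K_\theta(x,z)-K_\theta(y,z)|\le M|x-y|^\g|z|^{-d-\al}.
\end{equation*}
\end{itemize}
Neither case requires a positive lower bound on $\sigma_\theta$.

Viscosity solutions are understood in the usual sense \cite{BI}. A bounded
uniformly continuous $u$ is a subsolution if
$\sup_\theta\{L_\theta^x\varphi(x)+q_\theta(x)u(x)-f_\theta(x)\}\le0$ whenever
$\varphi\in C_b^\infty$ and $u-\varphi$ has a global maximum at $x$.
Supersolutions are defined symmetrically. In case (i) there is at most one such
solution, see \cite{BI,CJ}. In case (ii) the solution constructed below belongs
to $C^\g$ with $\g>\al$. It is thus classical, and unique by the maximum
principle.

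In case (ii), Remark \ref{rem:linear} gives
\begin{equation*}
 \|(L_{\theta,h}^x-L_{\theta,h}^y)v\|\le c|x-y|^\g
 \sum_{j\ne0}h^{-\al}|j|^{-d-\al}\min\big(\|v\|,[v]_\g|hj|^\g\big).
\end{equation*}
Splitting the sum where the two entries of the minimum agree, we obtain
\begin{equation}\label{eqn:comm}
 \|(L_{\theta,h}^x-L_{\theta,h}^y)v\|\le c|x-y|^\g
 \min\big(h^{-\al}\|v\|,\ \|v\|^{1-\al/\g}[v]_\g^{\al/\g}\big).
\end{equation}
In case (i) the left-hand side is zero.

\begin{lemma}\label{lem:holder}
In both cases $[U_h]_\g\le c$.
\end{lemma}
\begin{proof}
Fix $y$ and let $v=U_h(\cdot+y)$. The discrete equation at $x+y$ reads
\begin{equation*}
 \sup_\theta\{L_{\theta,h}^{x+y}v(x)+q_\theta(x+y)v(x)-f_\theta(x+y)\}=0 .
\end{equation*}
In case (i) it follows that $|F_h[v]|\le c|y|^\g$, and Lemma \ref{lem:comp}
gives the claim. In case (ii), the first bound in \eqref{eqn:comm} shows in
the same way that $[U_h]_\g$ is finite. The second bound then gives
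$[U_h]_\g\le c(1+[U_h]_\g^{\al/\g})$, and the claim follows since $\al<\g$.
\end{proof}

Fix an even Schwartz function $\rho\ge0$ with integral one, such that
$\widehat\rho$ is supported in $\{|\xi|\le1\}$. For instance, one may
normalize the square of a function whose Fourier transform is real, even,
smooth and supported in $\{|\xi|\le1/2\}$. We apply Krylov's regularization
\cite{Krylov1} with this kernel. It then produces no consistency error at all.

\begin{theorem}\label{thm:nonsmooth}
In cases {\rm(i)} and {\rm(ii)}, $U_h$ converges uniformly to the viscosity
solution $u$ of \eqref{eqn:bellman}, and
\begin{equation*}
 \|u-U_h\|\le cH(h)^\g .
\end{equation*}
In particular, $\|u-U_h\|\le ch^\g$ in the pure jump case, and also in case
{\rm(i)} with drift if $\bar a=0$ and $\al\ge1$.
\end{theorem}
\begin{proof}
Let $H=H(h)$ and $h_1,h_2\in(0,h]$. Since $H(\cdot)$ is increasing, the schemes
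with mesh sizes $h_1$ and $h_2$ are both $H$-exact. Put $U=U_{h_1}$ and
$V=\rho_H*U$.

For every $\theta$, the discrete equation at $x-y$ gives
\begin{equation*}
 (L_{\theta,h_1}^{x-y}U)(x-y)+q_\theta(x-y)U(x-y)-f_\theta(x-y)\le0 .
\end{equation*}
By \eqref{eqn:comm} and Lemma \ref{lem:holder}, we may freeze the coefficients
at $x$:
\begin{equation*}
 (L_{\theta,h_1}^{x}U)(x-y)+q_\theta(x)U(x-y)-f_\theta(x)\le c|y|^\g .
\end{equation*}
Multiplying by $\rho_H(y)\ge0$ and integrating, we find
\begin{equation}\label{eqn:sub}
 L_{\theta,h_1}^xV(x)+q_\theta(x)V(x)-f_\theta(x)\le cH^\g .
\end{equation}
Lemma \ref{lem:exact}(a) shows that
$L_{\theta,h_1}^xV=L_\theta^xV=L_{\theta,h_2}^xV$. Hence
$F_{h_2}[V]\le cH^\g$, and Lemma \ref{lem:comp} yields
\begin{equation}\label{eqn:V}
 V\le U_{h_2}+cH^\g .
\end{equation}
Also $\|U-V\|\le cH^\g$ by Lemma \ref{lem:holder}. Interchanging $h_1$ and
$h_2$, we conclude that
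\begin{equation*}
 \|U_{h_1}-U_{h_2}\|\le cH^\g .
\end{equation*}
Thus $U_h$ converges uniformly to some $u\in C^\g$, and
$\|u-U_h\|\le cH(h)^\g$.

It remains to identify the limit, which we do as in \cite{BS}. Let
$u-\varphi$ have a global maximum at $x_0$, and let
$\tilde\varphi(x)=\varphi(x)+\varepsilon|x-x_0|^2/(1+|x-x_0|^2)$ with
$\varepsilon>0$. For small $h$, the function $U_h-\tilde\varphi$ has a global
maximum at a point $x_h$, and $x_h\to x_0$. By monotonicity,
$L_{\theta,h}^{x_h}\tilde\varphi(x_h)\le L_{\theta,h}^{x_h}U_h(x_h)$. We
insert this into the discrete equation and let $h\to0$, using
\eqref{eqn:cons} with $p=4$ and the continuity of the coefficients, which is
uniform in $\theta$. Letting $\varepsilon\to0$ then gives the subsolution
inequality. The supersolution inequality is obtained in the same way.
\end{proof}

\begin{remark}
For Lipschitz data in case (i), Remark \ref{rem:H} gives the rate
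$h^{1/(2-\al)}$ with drift and $\al<1$, and $h^{2/(4-\al)}$ with diffusion.
Both exponents exceed $1/2$. Case (i) also covers operators
$\mu_\theta(x)L_\theta$, for every $\al$, if the factors $\mu_\theta$ are
uniformly $C^\g$ and uniformly bounded above and away from zero. Indeed,
dividing each term of the supremum by $\mu_\theta$ changes neither the
continuous nor the discrete solution.
\end{remark}

\subsection{Error estimate with a nondegenerate control}
The estimate \eqref{eqn:V} is one-sided, and it improves with the regularity
of the data. To exploit this we need a better upper bound for $U-V$.

\begin{theorem}\label{thm:nondeg}
Consider the pure jump case under assumption {\rm(i)}, with $1<\al<\g\le2$.
Let $q_\theta$ and $f_\theta$ be bounded in $C^{1,\g-1}(\R^d)$ uniformly in
$\theta$, and let $\sigma_{\theta_0}>0$ for at least one $\theta_0\in\Theta$.
Then
\begin{equation*}
 \|u-U_h\|\le ch^\al .
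\end{equation*}
\end{theorem}
\begin{proof}
We keep the notation $h_1,h_2,U,V$ of the previous proof, now with $H=c_0h$.
By Lemma \ref{lem:holder}, $U$ is Lipschitz uniformly in $h_1$. We have
\begin{equation*}
\begin{aligned}
 \sum_\pm\big(q_\theta(x\pm y)-q_\theta(x)\big)U(x\pm y)
 ={}&U(x)Dq_\theta(x,y)\\
 &+\sum_\pm\big(q_\theta(x\pm y)-q_\theta(x)\big)\big(U(x\pm y)-U(x)\big),
\end{aligned}
\end{equation*}
and the right-hand side is bounded in modulus by $c|y|^\g$, as is
$Df_\theta(x,y)$. Averaging the inequality
$L_{\theta,h_1}U+q_\theta U-f_\theta\le0$ over the points $x\pm y$, we see that
$U^y=\frac12(U(\cdot+y)+U(\cdot-y))$ satisfies
\begin{equation}\label{eqn:avg}
 L_{\theta,h_1}U^y+q_\theta U^y-f_\theta\le c|y|^\g .
\end{equation}
Integration against the even kernel $\rho_H$ shows that \eqref{eqn:sub}, and
hence \eqref{eqn:V}, hold with the present $\g$. It therefore suffices to
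prove
\begin{equation}\label{eqn:UV}
 U-V\le cH^\al .
\end{equation}
Indeed, this gives $U_{h_1}\le U_{h_2}+ch^\al$, and we conclude as before.

First, \eqref{eqn:avg} and Lemma \ref{lem:comp} imply
\begin{equation}\label{eqn:semi}
 DU(x,y)\le c\min(1,|y|^\g).
\end{equation}
Let $w_j$ be the weights of $L_{\theta_0,h_1}$. They satisfy
\eqref{eqn:twosided} with $h_1$ in place of $h$. Since $\g>\al$,
\eqref{eqn:semi} gives $\sum_jw_jDU(x,h_1j)^+\le c$. On the other hand,
$-\frac12\sum_jw_jDU(x,h_1j)=L_{\theta_0,h_1}U(x)\le c$. Hence
\begin{equation}\label{eqn:neg}
 \sum_{j\ne0}w_j\,DU(x,h_1j)^-\le c .
\end{equation}

Next we compare $U$ with an interpolant. On a segment of length $h_1$, let $P$
be the linear interpolant of $U$ at the endpoints. Suppose that $U-P$ has a
negative minimum $-\eta$ at $x'$, and choose $y$ so that $x'+y$ is the nearer
endpoint. Then $DU(x',y)=D(U-P)(x',y)\ge\eta$, and so $\eta\le ch_1^\g$ by
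\eqref{eqn:semi}. Applying this in each coordinate direction in turn, we
obtain
\begin{equation*}
 U(x+y)\ge\sum_jN_j(y)\,U(x+h_1j)-ch_1^\g ,
\end{equation*}
where $N_j$ are the multilinear nodal basis functions of the grid $h_1\Z^d$.

Finally, let $m_j=\int\rho_H(y)N_j(y)\,dy$. These numbers are nonnegative and
even in $j$, and their sum is one. Since $h_1\le H$, for $j\ne0$
\begin{equation*}
 m_j\le ch_1^dH^\al(H+h_1|j|)^{-d-\al}\le cH^\al w_j .
\end{equation*}
Together with \eqref{eqn:neg} this gives
\begin{equation*}
 U(x)-V(x)\le-\frac12\sum_{j\ne0}m_jDU(x,h_1j)+ch_1^\g\le cH^\al ,
\end{equation*}
which is \eqref{eqn:UV}.
\end{proof}

\section{Sharpness of the results}\label{sec:sharp}

We show that the frequency ranges of Sections \ref{sec:frac} and
\ref{sec:general} and the rate $h^\g$ of Section \ref{sec:bellman} cannot be
improved.

\subsection{The range of exact frequencies}
\begin{theorem}\label{thm:band}
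Let $L_h$ be any monotone scheme that is $H$-exact for $L$.
\begin{itemize}
\item[(a)] If $L=(-\Delta)^{\al/2}$, then $H\ge c^{-1}h(2-\al)^{-1/2}$ with an
absolute constant $c$.
\item[(b)] If $L\in\cL$, then $H>h/(2\pi)$. If some $a_\ell>0$, then
$H\ge c^{-1}h^{2/(4-\al)}$. If all $a_\ell=0$ and $b\ne0$, then
$H\ge c^{-1}h^{1/(2-\al)}$. Here $c$ depends on $L$.
\end{itemize}
\end{theorem}
\begin{proof}
Since $\psi_h(2\pi e_1/h)=0$ while $\Re\psi(2\pi e_1/h)>0$, we have
$H>h/(2\pi)$. Let
\begin{equation*}
 S(t)=\Re\psi_h(te_1)=\sum_jw_j(1-\cos hj_1t),
\end{equation*}
and let $\langle\cdot\rangle$ denote the mean over $0<t<1/(2H)$. With
$y_j=h|j_1|/(2H)$, the mean $\langle1-\cos hj_1t\rangle$ is comparable to
$\min(1,y_j^2)$. In particular, it is at least $c^{-1}h^2/H^2$ whenever
$j_1\ne0$. From the identity $4(1-\cos y)-(1-\cos2y)=2(1-\cos y)^2$, Jensen's
inequality and $w_j\ge0$, we deduce
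\begin{equation}\label{eqn:barrier}
 \langle4S(t)-S(2t)\rangle\ge2\sum_jw_j\langle1-\cos hj_1t\rangle^2
 \ge c^{-1}\frac{h^2}{H^2}\langle S\rangle .
\end{equation}
By exactness, $S(t)=\Re\psi(te_1)$ for $0\le t\le1/H$. In case (a),
$4S(t)-S(2t)=(4-2^\al)S(t)$, and $4-2^\al\le c(2-\al)$ gives the claim.

In case (b), $S(t)=A_{11}t^2+S_k(t)$ on this interval, where
$A=\sum_\ell a_\ell\,\ell\ell^{T}$ and $0\le S_k(t)\le ct^\al$. If $A\ne0$, we
may assume $A_{11}>0$ after relabeling the coordinates. The quadratic term
cancels in $4S(t)-S(2t)$, so \eqref{eqn:barrier} yields
$cH^{-\al}\ge h^2H^{-4}$.

If $A=0$ and $b\ne0$, we may assume $b_1\ne0$. For $j_1\ne0$ we have
$|\sin y_j|\le c(H/h)\min(1,y_j^2)$. Comparing the imaginary parts of the
symbols at $\xi=e_1/(2H)$ gives
\begin{equation*}
 \frac{|b_1|}{2H}\le\sum_jw_j|\sin y_j|\le c\frac Hh\langle S\rangle
 \le c\frac{H^{1-\al}}h ,
\end{equation*}
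which is the last assertion.
\end{proof}

\subsection{The rate for nonsmooth data}
\begin{theorem}\label{thm:rate}
Let $0<\g\le1$, and consider any method for $(-\Delta)^{\al/2}u+u=f$ that uses
only the values of $f$ on $h\Z^d$. For each $h\le1$ there is an $f$ with
$\|f\|+[f]_\g\le2+2\pi$ for which the error at every grid point is at least
$h^\g/2$, up to the choice of the sign of $f$ at that point.
\end{theorem}
\begin{proof}
The function $f=h^\g(1-\cos(2\pi x_1/h))$ satisfies the stated bound and
vanishes on the grid. Hence the method returns the same values for $f$ and
$-f$. The exact solutions are $\pm u$, where
\begin{equation*}
 u(x)=h^\g\Big(1-\frac{\cos(2\pi x_1/h)}{1+(2\pi/h)^\al}\Big).
\end{equation*}
Since $u\ge h^\g/2$, at any given grid point the error is at least $h^\g/2$
for one of the two signs.
\end{proof}

\section{Concluding remarks}
Monotonicity imposes no bound on the order of approximation for elliptic
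operators with a stable-like jump part. What remains of the classical barriers
is a restriction on the range of frequencies that can be reproduced exactly,
and we have determined this range up to a constant. For degenerate Bellman
equations with translation invariant jump operators, the resulting schemes
attain the optimal rate with respect to the H\"older regularity of the data.

The results have limits. The analysis is carried out on $\R^d$ and does not
address boundary singularities. For $\al\ge1$ and general variable kernels,
and for Isaacs equations, we have estimates only for smooth solutions. We do
not claim that the rate in Theorem \ref{thm:nondeg}, or the rates below
$h^\g$ obtained with drift or diffusion, are optimal. The constants $c_d$ and
$c_0$ have not been optimized, and the practical efficiency of the schemes has
not been tested.

\end{document}
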